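\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbC}{\mathbb C}
\newcommand{\mbE}{\mathbb E}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcW}{\mathcal W}
\newcommand{\mfL}{\mathfrak L}
\newcommand{\ba}{\mathbf a}
\newcommand{\un}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\se}{\mathsf e}
\newcommand{\sE}{\mathsf E}
\newcommand{\sT}{\mathsf T}
\newcommand{\tR}{\widetilde R}
\newcommand{\hJ}{\widehat J}
\def\d{\partial}
\DeclareMathOperator{\Coef}{Coef}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
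\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Extended FJRW theory in all genera]{Extended FJRW theory in all genera and periods of Dubrovin--Zhang hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buryak and Rossi constructed the extended $r$-spin classes in all genera and proved that, for $r=2$, their intersection numbers with psi-classes solve the discrete KdV hierarchy. We construct extended classes for every chain polynomial $W$, the case $W=x^r$ being theirs. We determine their intersection numbers with psi-classes and with an arbitrary cohomological field theory $\Omega$, semisimple or not. The generating series solves the Dubrovin--Zhang hierarchy of the product of $\Omega$ with the FJRW theory of the chain that is one link shorter. In all genera it equals an explicit period of the Hamiltonian densities of this hierarchy. For $W=x_1^ax_2+x_2$ and trivial $\Omega$ we deduce that it solves the discrete Gelfand--Dickey hierarchy of order $a$, including Takasaki's logarithmic flows. The case $a=2$ gives back the theorem of Buryak and Rossi.
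\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

The intersection numbers of Witten's $r$-spin class form a solution of the $r$-th Gelfand--Dickey hierarchy \cite{Wit93,FSZ10}. In genus $0$ the phase space of this theory can be enlarged by one dimension \cite{JKV01,BCT19}. Starting from a formula of Gu\'er\'e \cite{Gue17}, Buryak and Rossi \cite{BR21} continued the enlarged theory to all genera, as an F-cohomological field theory (F-CohFT) $c^{r,\ext}$. Their main result \cite[Theorems 4.1--4.3]{BR21} says that the psi-integrals of $c^{2,\ext}$ solve the discrete KdV hierarchy of \cite{Fre96}, completed by a further sequence of flows. They asked for a description of these flows, and they expected the higher discrete Gelfand--Dickey hierarchies to appear for $r\ge 3$.\\

Takasaki \cite{Tak22} then added logarithmic flows to the discrete Gelfand--Dickey hierarchies and proposed them as the answer, leaving the link with geometry open. Borot, Ragni and Rossi \cite{BRR26} studied the extended $r$-spin classes on curves of compact type. It is also known by now that every F-CohFT has a polynomial Dubrovin--Zhang hierarchy, equivalent to its double ramification hierarchy \cite{BS24,BLS24,BSS24}. This general theorem does not identify the hierarchy.\\

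In this paper we enlarge the problem of \cite{BR21} in two directions and solve it. First, we intersect the extended classes with an arbitrary cohomological field theory (CohFT) $\Omega$. Let $h[u]$ be the generating series, in a variable $\hbar^{-1}$, of the Hamiltonian densities of the Dubrovin--Zhang hierarchy of $\Omega$, with spatial variable $y$. Let $J$ be the generating series of all descendant integrals of $c^{r,\ext}\otimes\Omega$ in all genera. We prove that
\begin{gather}\label{eq:intro}
J=\hbar\int_0^\infty h[u]\,dy,
\end{gather}
where $u(y)$ runs over all formal perturbations of $-y^r$ times the unit. The integral is computed by integration by parts. Its nonnegative part in $\hbar$ gives the times, and its negative part gives the intersection numbers. Thus the big phase space of the extended theory is the space of Cauchy data, near $-y^r$, for the hierarchy of $\Omega$.\\

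Second, we replace $x^r$ by any chain polynomial
$$
W=x_1^{a_1}x_2+\ldots+x_{N-1}^{a_{N-1}}x_N+x_N^{a_N}.
$$
We construct an F-CohFT of rank $a_1\cdots a_N$ that extends the product of $\lambda_g$ with the Fan--Jarvis--Ruan--Witten (FJRW) theory $c^W$. Formula \eqref{eq:intro} remains true for it, with the hierarchy of $c^{W'}\otimes\Omega$ and a suitable monomial in place of $-y^r$. Here $W'$ is the chain with exponents $a_1,\ldots,a_{N-1}$. These results are Theorems \ref{theorem:DZ} and \ref{theorem:period}.\\

The discrete Gelfand--Dickey hierarchy of order $a$ appears for the exponents $(a,1)$. We show that a Darboux transformation of the Cauchy data translates the time attached to the unit, and we derive from this all the flows of Takasaki's hierarchy (Theorem \ref{theorem:discrete}). The exponents $(2,1)$ and $(2)$ give the same intersection numbers up to a rescaling. So we recover the theorem of Buryak and Rossi, and we confirm that their additional flows are the logarithmic ones. Related results are Johnson's theorem on Hurwitz--Hodge integrals and the 2D Toda hierarchy \cite{Joh14} and Takasaki's description of his hierarchy as a limit \cite{Tak23}. We use neither.\\

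As in \cite{BR21}, the extended classes are the limit at $\tau=0$ of a family of semisimple CohFTs built from Gu\'er\'e's formula. The $R$-matrix of this family has poles at $\tau=0$. The main point of the proof is that the columns corresponding to the extra directions have no poles, and that their limit is the $R$-matrix of $c^{W'}$. The genus $0$ input is a mirror theorem of the type proved in \cite{CCIT09,Gue16}. Our results concern the limit only: we do not identify the hierarchy for $\tau\ne 0$, and we do not address the conjecture of \cite{BR21} on open Hodge integrals.

\section{CohFTs, F-CohFTs and $J$-functions}

In this section we fix notation and state the general results that we use. All CohFTs have a flat unit $\un$ and take values in even cohomology.

\subsection{$J$-functions}

An F-CohFT \cite[Definition 2.1]{BR21} is a system of maps $c_{g,n+1}\colon V^*\otimes V^{\otimes n}\to H^*(\oM_{g,n+1})$. These maps are symmetric in the vectors, are compatible with forgetting a unit, and factorize at separating nodes through the pairing of $V$ with $V^*$. We attach the covector to the marked point number $0$. A CohFT with inverse metric $\Delta\colon V^*\to V$ gives an F-CohFT, which we call its \emph{F-form}, by inserting $\Delta\alpha$ in place of the covector $\alpha$.

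For $t=\sum t^\alpha_ke_\alpha\psi^k$, where $(e_\alpha)$ is a basis of $V$, define
\begin{gather}\label{eq:J}
J(t):=\hbar\un+t(-\hbar)+\sum_{2g+n>1}\frac{\eps^{2g}}{n!}\sum_\alpha e_\alpha\int_{\oM_{g,n+1}}\frac{c_{g,n+1}(e^\alpha\otimes t(\psi_1)\otimes\cdots\otimes t(\psi_n))}{\hbar-\psi_0}.
\end{gather}
The components of $F:=\Coef_{\hbar^{-1}}J$ are the series $F^\alpha$ of \cite{BR21}. For $b\in V[\psi]$ we denote by $\d_b$ the derivative in the direction $b$.

Consider a CohFT $c$ and a formal point $v\in V$. The shifted theory $c^v$ is obtained by adding $k$ points with the insertion $v$, forgetting them, dividing by $k!$ and summing over $k$. Let $J^v$ be its $J$-function and $\star_v$ its product. Define an operator $S_v=1+O(\hbar^{-1})$ by $S_vb:=\d_bJ|_{\eps=0,\,t=v}$ for $b\in V$. Then $\hbar\,\d_bS_v=S_v\circ(b\,\star_v)$, and the ancestor--descendant formula \cite{KM98,Giv01} reads
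\begin{gather}\label{eq:ancestors}
J(v+t)=S_vJ^v(\bar t),\qquad \bar t(-\hbar):=\left(S_v^{-1}t(-\hbar)\right)_+.
\end{gather}
Here $(\cdot)_+$ is the nonnegative part in $\hbar$. In particular, at $\eps=0$ and $t=v$ we have $J=\hbar S_v\un$, and all first derivatives of $J$ lie in $S_vV[\hbar]$.

\subsection{Semisimple CohFTs}\label{subsection:Givental}

For a matrix series $Z(\psi)$ put $Z^\dagger(\psi):=Z(-\psi)^*$, where $*$ is the adjoint. An \emph{$R$-matrix} is a series $R=1+O(\psi)$ with $R^\dagger R=1$. Such series act on CohFTs by a sum over stable graphs \cite[Section 2]{PPZ15}. The legs carry $R^{-1}(\psi)$, the edges carry the bivector $\sE\Delta$, and the vertices are translated by $\sT$, where
\begin{gather}\label{eq:Feynman}
\sE=\frac{1-R^{-1}(\psi')R(-\psi'')}{\psi'+\psi''},\qquad \sT=\psi\left(1-R^{-1}(\psi)\right)\un.
\end{gather}

By Teleman's theorem \cite{Tel12}, a semisimple CohFT equals $R.\omega$ for a unique $R$, where $\omega$ is its part of degree $0$. We need two complements. First, the values of $J|_{\eps=0}$ are exactly the vectors $X$ such that each component of $R^{-1}(-\hbar)X$ in the basis of idempotents has the form $\hbar e^{u/\hbar}p(\hbar)$ \cite{Giv04}. Here $p$ is a power series, and $u$ and $p(0)-1$ vanish with the formal parameters. Second, let us shift along a curve $v(y)$, and let $n_i$ be the normalized idempotents, so that $\Phi n_i=\nu_in_i$ for $\Phi:=\frac{dv}{dy}\star_v$. Then the $R$-matrix of $c^{v(y)}$ satisfies \cite[Sections 7 and 8]{Tel12}
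\begin{gather}\label{eq:flatness}
\psi\,\d_y(Rn_i)=(\Phi-\nu_i)Rn_i.
\end{gather}

\subsection{Dubrovin--Zhang hierarchies}

Put $\d_x:=\d_{\un}$ and $w:=\d_xF$. For every CohFT and every $b\in V[\psi]$ there is a series $h_b=b(-\hbar)+O(\hbar^{-1})$ such that
\begin{gather}\label{eq:DZ}
\d_bJ=h_b[w].
\end{gather}
The coefficient of $\eps^{2g}\hbar^{-k}$ in $h_b$ is a polynomial of differential degree $2g$ in $w_x,w_{xx},\ldots$, whose coefficients are power series in $w$. This is proved in \cite{BPS12} for semisimple theories. In general it follows from \cite[Section 4]{BS24} and the tautological relations proved in \cite{BSS24}. The \emph{Dubrovin--Zhang hierarchy} \cite{DZ01} is the system $\d_bw=\d_x\Coef_{\hbar^{-1}}h_b[w]$. The series $h:=h_{\un}$ generates its Hamiltonian densities, and $h|_{\eps=0}=S_w\un$.

\section{Construction of the extended FJRW theory in all genera}

In Section \ref{subsection:phase space} we describe the extended phase space. The classes are constructed in Section \ref{subsection:classes}. In Section \ref{subsection:genus 0} we compute them in genus $0$ and define the integral in \eqref{eq:intro}.

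We fix positive integers $\ba=(a_1,\ldots,a_N)$ with $a_j\ge2$ for $j<N$, and put $d:=a_1\cdots a_N$. A prime marks the objects attached to $\ba':=(a_1,\ldots,a_{N-1})$. To the empty sequence we attach the space $\mbC$ and the trivial CohFT.

\subsection{The extended phase space}\label{subsection:phase space}

Let $z=(z_1,\ldots,z_N)=(z',z_N)$, $z_0:=1$ and $\d_j:=\d/\d z_j$. Put
$$
M_j:=z_{j-1}z_j^{a_j},\qquad f:=M_1+\ldots+M_N.
$$
Define positive degrees $q_j=\deg z_j$ by $\deg M_j=1$. Let $\tau$ be a parameter, and set $\deg\tau=\deg\hbar=\deg\psi=1$. For $m\in\mbZ^N$ define $\tau_j$ and $\theta_j=\theta_j(m)$ by
$$
\tau_{N+1}=-\tau,\quad a_j\tau_j+\tau_{j+1}=0;\qquad\quad \theta_{N+1}=0,\quad a_j\theta_j+\theta_{j+1}=m_j+1.
$$
Multiplying $z^m$ by $M_j$ raises $\theta_j$ by $1$ and keeps the other entries. Define $m^*$ by $\theta_j(m^*)=1-\theta_j(m)$ for $j\le N$, that is, $m^*_j=a_j-1-m_j-\delta_{j,N}$.

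Let $V$ be the vector space with a basis $e_m$, $0\le m_j<a_j$, where $\deg e_m:=\deg z^m$ and $\un:=e_0$. There is a unique linear map $[\,\cdot\,]$ from Laurent polynomials in $z$ to $V\otimes\mbC(\tau,\hbar)$ such that $[z^m]=e_m$ for these $m$, and
\begin{gather}\label{eq:bracket}
[M_jz^m]=(\tau_j+\theta_j(m)\hbar)[z^m],\qquad m\in\mbZ^N,\quad 1\le j\le N.
\end{gather}
We call $e_m$ \emph{even} or \emph{odd} according to the parity of the number of integers among $\theta_1(m),\ldots,\theta_N(m)$. Let $I\subset V$ be the span of the odd vectors, and let $H:=V/I$. Finally, put
$$
\Xi:=\sum_me_m\otimes[z^{m^*}],\qquad\Delta:=-\tau\,\Xi,\qquad\iota(e'_m):=-[z^m\d_Nf].
$$
In the last formula $m\in\mbZ^{N-1}$. We take $\tau':=-\tau_N$, so that $\tau'_j=\tau_j$.

\begin{lemma}\label{lemma:phase space}
The following properties hold.
\begin{enumerate}
\item[1.] For a polynomial $G$ we have $[G]\in V[\tau,\hbar]$.
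\item[2.] We have $\Xi=\Xi_\ev+\tau^{-1}\Xi_\odd$, where $\Xi_\ev$ and $\Xi_\odd$ are constant symmetric bivectors. They are nondegenerate on the spans of the even and of the odd vectors, respectively.
\item[3.] At $\tau=0$ the map $\iota$ induces an isomorphism $H'\to I$, and for polynomials $G$
\begin{gather}\label{eq:Stokes}
\Delta=-\frac{1}{a_N}(\iota\otimes\iota)\,\Xi'_\ev,\qquad[\hbar\,\d_jG-G\,\d_jf]=\delta_{j,N}\,\iota\big[G|_{z_N=0}\big]'.
\end{gather}
\end{enumerate}
\end{lemma}
\begin{proof}
Relation \eqref{eq:bracket} gives $[\hbar\,\d_jG-G\,\d_jf]=-\delta_{j,N}\tau[G/z_N]$. If a monomial is divisible by $z_j^{a_j}$ with $j\ge2$, this identity for $\d_{j-1}$ expresses its bracket through monomials that are lower in the lexicographic order $z_N>\ldots>z_1$. For $j=1$ use \eqref{eq:bracket}. This proves part 1.

For a basis vector, all $\theta_j(m)$ lie in $[0,1]$. The integer entries form a final segment $(\ldots,1,0,1)$ of $(\theta_1,\ldots,\theta_N)$, so those of $m^*$ are $(\ldots,0,1,0)$. Changing $\theta_j$ from $0$ to $1$ multiplies a bracket by $\tau_j$. Hence $[z^{m^*}]$ is a nonzero constant multiple of a basis vector of the same parity as $e_m$, divided by $\tau$ if this parity is odd. Moreover, among the $m$ with $\theta(m)\in[0,1]^N$, the tensor $[z^m]\otimes[z^{m^*}]$ depends only on $\theta(m)$ modulo $\mbZ^N$. Part 2 follows.

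Since $\theta(m,-1)=(\theta'(m),0)$, we have $\iota[G]'=-\tau[G/z_N]$ for $G=G(z')$. This gives the second formula in \eqref{eq:Stokes}. Counting the entries equal to $1$ as above, we see that $\iota$ maps the even vectors of $V'$, up to nonzero constants, bijectively to the odd vectors of $V$. It maps the odd vectors to multiples of $\tau$. The terms of $\Xi$ with $\theta_N\in\mbZ$ add up to $\frac{1}{a_N\tau}(\iota\otimes\iota)\Xi'$, and the other terms are constant. This gives the first formula.
\end{proof}

\subsection{F-CohFT in all genera}\label{subsection:classes}

Let $m^1,\ldots,m^n\in\mbZ^N$. Consider the moduli space of $d$-stable curves (see \cite[Section 3.1]{BR21}) with line bundles $L_1,\ldots,L_N$ and isomorphisms
$$
L_j^{\otimes a_j}\otimes L_{j+1}\cong\omega\Big(-\sum_im^i_jp_i\Big),\qquad 1\le j\le N,\qquad L_{N+1}:=\mcO.
$$
All the bundles are determined by $L_1$, so this is a moduli space of $d$-th roots. The bundle $L_j$ is a $d$-th root of $\omega_{\log}^{\otimes d\theta_j(0)}(-\sum_id\theta_j(m^i)p_i)$. Denote by $\pi$ the universal curve and by $p$ the projection to $\oM_{g,n}$. For a bundle $E$ with Chern roots $v_k$ put $\se_s(E):=\prod(s-v_k)$, and extend $\se_s$ multiplicatively to $K$-theory. Define
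$$
C_{g,n}(z^{m^1},\ldots,z^{m^n}):=d^{1-g}p_*\prod_{j=1}^{N+1}\se_{\tau_j}(-R^\bullet\pi_*L_j)\in H^*(\oM_{g,n})[\tau^{\pm1}].
$$
The restriction of $L_j$ to the $i$-th point has first Chern class $\theta_j(m^i)\psi_i$. By the exact sequence for $L_j(-p_i)\subset L_j$, inserting $z^m$ is therefore the same as inserting $[z^m]$ with $\hbar=-\psi_i$.

For $\tau\ne0$ these classes form a CohFT on $V$ with inverse metric $\Delta$. Indeed, Chiodo's formula \cite{Chi08}, exponentiated as in \cite{CZ09} and \cite[Proposition 4]{JPPZ17}, says that $C=R_0.\omega$, where
\begin{gather}\label{eq:Chiodo}
R_0^{-1}(\psi)e_m=\exp\Big(-\sum_{j=1}^{N+1}\sum_{k\ge1}\frac{B_{k+1}(\theta_j(m))}{k(k+1)}\frac{\psi^k}{\tau_j^k}\Big)e_m.
\end{gather}
The product of $\omega$ is $e_m\cdot e_l=[z^{m+l}]|_{\hbar=0}$, because on $\oM_{0,3}$ the insertions $m,l,(m+l)^*$ give bundles $L_1,\ldots,L_N$ of degree $-1$. This is the algebra of functions on the $d$ points $\{z:M_j(z)=\tau_j\}$. In particular, $C$ is semisimple.

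The next lemma extends the absence of poles proved in \cite{Gue17} and \cite[Lemma 3.6]{BR21}. Its proof uses Witten's equation in the finite-dimensional setting of \cite{PV01}.

\begin{lemma}\label{lemma:no pole}
The F-form of $C$ is polynomial in $\tau$.
\end{lemma}
\begin{proof}
The covector $e^m$ corresponds to the insertion $\tau_{N+1}z^{m^*}$ at $p_0$. We absorb the factor $\tau_{N+1}$ by replacing $L_{N+1}$ with $\mcO(-p_0)$. Since $m^*_j\ge-\delta_{j,N}$, we then have maps $L_j^{\otimes a_j}\otimes L_{j+1}\to\omega$ that are isomorphisms away from the marked points.

Choose resolutions $R^\bullet\pi_*L_j=[A_j\to B_j]$ for $1\le j\le N+1$, and let $\beta\colon A\to B$ be their direct sum. Put $\widehat W:=\sum_{j=1}^Nx_j^{a_j}x_{j+1}$. On an affine chart, the cup product followed by the trace is represented by chain maps
$$
[A_j\to B_j]^{\otimes a_j}\otimes[A_{j+1}\to B_{j+1}]\to\mcO[-1].
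$$
For $x\in A$ and $b\in B$, apply these maps to the derivatives of $x_j^{\otimes a_j}\otimes x_{j+1}$ in the direction $b$, and call the sum $\alpha_x(b)$. Then $\alpha_x(\beta x)=0$. If $\beta x=0$, then $x_j\in H^0(L_j)$, and $\alpha_x$ is given on $H^1(L_j)$ by the Serre pairing with $\d\widehat W/\d x_j$. Also, $\alpha$ is invariant under the circle acting on $A_j$ and $B_j$ with weights proportional to $\tau_j$. A partition of unity gives a global continuous $\alpha$ with these three properties.

Suppose that $\beta x=0$ and $x\ne0$, and let $j$ be maximal with $x_j\ne0$. Since $H^0(\mcO(-p_0))=0$, we have $j\le N$. Then $\d\widehat W/\d x_{j+1}=x_j^{a_j}\ne0$, so $\alpha_x\ne0$. Let $\alpha_x^\sharp\in B$ be dual to $\alpha_x$ for an invariant Hermitian metric. It is orthogonal to $\beta x$, so the equivariant section $\beta x+\alpha_x^\sharp$ vanishes only for $x=0$. By the Gysin sequence, the equivariant Euler class of $A$ divides that of $B$. This is the assertion.
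\end{proof}

We define $c^{\ba,\ext}$ as the value of the F-form of $C$ at $\tau=0$.

For $a_N\ge2$, let $c^W$ be the FJRW theory of $W$ with its maximal group of diagonal symmetries. We take it in the algebraic version of \cite{PV16}, normalized as in \cite{Gue17}. It is a homogeneous CohFT, because its states are Chern characters of Koszul matrix factorizations (see \cite{PV16,Gue16}). For $W=x^r$ it is Witten's class.

\begin{theorem}\label{theorem:construction}
The classes $c^{\ba,\ext}_{g,n+1}$ have the following properties.
\begin{enumerate}
\item[1.] They form a graded F-CohFT. The class $c^{\ba,\ext}_{g,n+1}(e^{m^0}\otimes e_{m^1}\otimes\cdots\otimes e_{m^n})$ has complex degree $g\big(1+\sum_j(1-2q_j)\big)+\sum_{i\ge1}\deg e_{m^i}-\deg e_{m^0}$.
\item[2.] They vanish if the covector annihilates $I$ and one of the vectors lies in $I$. For $a_N\ge2$ the induced F-CohFT on $H$ is the F-form of $\lambda_gc^W$, and the inverse metric of $c^W$ is $\Xi_\ev$.
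\item[3.] For $\ba=(r)$ they are the classes $c^{r,\ext}_{g,n+1}$ of \cite{BR21}, where our $e_m$ is denoted by $e_{m+1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The axioms pass to the limit. By Riemann--Roch, the F-form of $C$ is homogeneous of the stated degree in $\tau$ and cohomology together. The vanishing follows from the symmetry $C(\Delta\alpha,\Delta\beta,\ldots)=C(\Delta\beta,\Delta\alpha,\ldots)$, since $\Delta|_{\tau=0}$ has image $I$ and kills the annihilator of $I$.

Both Gu\'er\'e's formula for $\lambda_gc^W$ \cite[Theorem 2.2]{Gue17} and the definition in \cite[Section 3.4]{BR21} use our line bundles, with the characteristic class $\mathfrak c_{1-s}(E)=\prod\big(v_k+\frac{sv_k}{e^{v_k}-1}\big)$. In both cases the limit depends only on the part of lowest total degree in $s$ and $v_k$. This part is $\prod(s+v_k)$, and the sign $(-1)^{\deg}$ in both normalizations turns it into $\se_s(E)$. The remaining claims follow.
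\end{proof}

\subsection{F-CohFT in genus $0$}\label{subsection:genus 0}

The following is a form of the mirror theorems of \cite{CCIT09,Gue16}. We include the proof.

\begin{proposition}\label{proposition:mirror}
Let $P(z)$ be a polynomial whose coefficients are formal series without constant term. Then $\hbar[e^{P/\hbar}]$ is a value of the function $J|_{\eps=0}$ of the theory $C$. The same holds at $\tau=0$.
\end{proposition}
\begin{proof}
The points $\zeta$ with $M_j(\zeta)=\tau_j$ are the critical points of $\tau\log z_N-f$ in $(\mbC^*)^N$. Let $\ell_\zeta(G)$ be the stationary phase expansion of $\int Gz_N^{\tau/\hbar}e^{-f/\hbar}dz$ at $\zeta$, divided by its leading term for $G=1$. For $G=z^m$ and in the coordinates $M_j$, the integral is proportional to $\prod_j\int M_j^{\theta_j+\tau_j/\hbar-1}e^{-M_j/\hbar}dM_j$. By Stirling's formula and \eqref{eq:Chiodo}, the component of $R_0^{-1}(-\hbar)[G]$ at $\zeta$ is $\ell_\zeta(G)$ times a fixed series $1+O(\hbar)$. Expanding at the perturbed critical point gives $\ell_\zeta(e^{P/\hbar})=e^{u/\hbar}p(\hbar)$, as required in Section \ref{subsection:Givental}. Both $[e^{P/\hbar}]$ and $J$ have coefficients polynomial in $\tau$, so we may set $\tau=0$.
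\end{proof}

From now on brackets are taken at $\tau=0$, and $[\,\cdot\,]'$ is followed by the projection to $H'$. Let $y$ be a variable of degree $q_N$, and let $K$ be the algebraic closure of $\mbC((y))$. For $G\in\mbC[z,\hbar^{\pm1}]$ put
$$
\{G\}:=\left[G(z',y)\,e^{-y^{a_N}z_{N-1}/\hbar}\right]',\qquad\gamma(y):=\Coef_{\hbar^{-1}}\{1\},\qquad\phi:=\iota(\un).
$$
A degree count gives $\gamma=-y^{a_N}[z_{N-1}]'$, except that $\gamma=\frac14y^{2a_2}\un$ for $\ba=(2,a_2)$.

Let $S:=S_{y\phi}$ and $\Phi:=\phi\,\star_{y\phi}$ be the operators of the theory $c^{\ba,\ext}$. Let $S':=S_\gamma$ and $\Phi':=\frac{d\gamma}{dy}\star_\gamma$ be those of $c^{W'}$. Define
$$
\mcE:=S\,V[y,\hbar^{\pm1}],\qquad\mcE':=S'H'[y,\hbar^{\pm1}].
$$

\begin{lemma}\label{lemma:genus 0}
The following properties hold.
\begin{enumerate}
\item[1.] The space $\mcE'$ consists of the series $\{G\}$, and $[G]$ depends only on $\{G\}$.
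\item[2.] We have $S\iota=\iota S'$ and $\Phi\iota=\iota\Phi'$.
\item[3.] The eigenvalues of $\Phi'$ in $K$ are simple and nonzero.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n\ge1$ we have $\deg z_{N-1}^n<n$, so $\hbar\{1\}=\hbar\un+\gamma+O(\hbar^{-1})$. By Proposition \ref{proposition:mirror} for $\ba'$, this is the value of $J'|_{\eps=0}$ at $\gamma$. Varying $P$, we get $\{G\}\in S'H'[\hbar][[y]]$ for $G\in\mbC[z,\hbar]$. By homogeneity, $S'^{-1}\{G\}$ is polynomial in $y$. Let $z^m$ run over the monomials of the even vectors of $V'$. The matrix with columns $S'^{-1}\{z^m\}$ is graded and equals $1$ at $y=0$, so its determinant is $1$. Thus the $\{z^m\}$ form a basis of $S'H'[y,\hbar]$ over $\mbC[y,\hbar]$.

By \eqref{eq:Stokes}, the map $[\,\cdot\,]'|_{\hbar=0}$ is a surjection from the Milnor algebra of $f'$ to $H'$. Both have dimension $\mu:=a_1\cdots a_{N-1}-a_1\cdots a_{N-2}+\ldots\pm1$; for $H'$ this follows from Lemma \ref{lemma:phase space} by induction. So the $z^m$ form a basis of the Milnor algebra. By induction on the degree in $z'$, every $G$ can be written as
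$$
G=\sum_mc_m(z_N,\hbar)z^m+\sum_{j<N}(\hbar\,\d_j-\d_jf)G_j.
$$
Both $\{\cdot\}$ and $[\,\cdot\,]$ kill the second sum. If $\{G\}=0$, then all $c_m$ vanish and $[G]=0$. This proves part 1.

For part 2, put
$$
P:=f(z)-f(z',z_N+y),\qquad X_G:=\hbar\left[G(z',z_N+y)\,e^{P/\hbar}\right].
$$
Formula \eqref{eq:Stokes} gives
\begin{gather}\label{eq:XG}
\d_yX_G=\left[(\hbar\,\d_N-\d_Nf)\big(G(z',z_N+y)e^{P/\hbar}\big)\right]=\iota\{G\}.
\end{gather}
Hence $X_1=\hbar\un+y\phi+O(\hbar^{-1})$, and the argument above shows that
\begin{gather}\label{eq:tangent}
[Ge^{P/\hbar}]\in S\,V[y,\hbar],\qquad G\in\mbC[z,y,\hbar].
\end{gather}
By \eqref{eq:XG} and \eqref{eq:tangent}, the matrix $S^{-1}\iota S'$ is polynomial in $\hbar$. It also equals $\iota+O(\hbar^{-1})$, so it is $\iota$. Differentiating in $y$ gives the second identity.

Part 3 is clear for $N=1$, so let $N\ge2$. The operator $\hbar\d_y$ acts on $S'H'[y,\hbar]$ modulo $\hbar$ as $\Phi'$. Therefore $H'\otimes K$ is a quotient of the algebra $K[z']/(\d_jf(z',y))_{j<N}$, and $\Phi'$ is induced by multiplication by $-a_Ny^{a_N-1}z_{N-1}$. Since $a_{N-1}\ge2$, the equation $\d_{N-1}f=0$ makes $z_{N-1}$ invertible. The equations $a_jM_j+M_{j+1}=0$ then say that every $M_j$ is a nonzero multiple of $z_{N-1}$. They express $z_{N-2},\ldots,z_1$ successively as Laurent monomials in $z_{N-1}$, and the last one reads $z_{N-1}^\mu=c$ with $c\in K^*$. So $z_{N-1}$ has simple nonzero spectrum.
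\end{proof}

Part 1 allows us to define a map $\mcE'\to V[\hbar^{\pm1}]$ by
$$
\int_0^\infty\{G\}\,dy:=[G].
$$
The notation is justified by \eqref{eq:Stokes}: the vector $[G]$ obeys the rules of integration by parts for the form $Ge^{-f/\hbar}dz$ on chains with boundary in $z_N=0$.

\begin{lemma}\label{lemma:integration}
Suppose that $X\in\mcE$ and that $\d_yX=\iota Y$ for a series $Y$ with values in $H'$. Then $Y\in\mcE'$ and $X|_{y=0}=\hbar\int_0^\infty Y\,dy$. In particular, an element of $\mcE$ that does not depend on $y$ is zero.
\end{lemma}
\begin{proof}
Choose $G$ with $\hbar[G]=X|_{y=0}$. By \eqref{eq:XG} and \eqref{eq:tangent}, the difference $X-X_G$ lies in $\mcE$, vanishes at $y=0$ and takes values in $I$. By Lemma \ref{lemma:genus 0} it equals $\iota\{G_1\}$ for some $G_1$. Then $Y=\{G+\d_NG_1-\hbar^{-1}G_1\d_Nf\}$. Now \eqref{eq:Stokes} gives $\hbar\int_0^\infty Y\,dy=\hbar[G]+\iota\{G_1\}|_{y=0}=X|_{y=0}$.
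\end{proof}

\section{Intersection theory with the classes $c^{\ba,\ext}_{g,n+1}$ and Dubrovin--Zhang hierarchies}

In this section we compute all descendant integrals of $c^{\ba,\ext}\otimes\Omega$. Section \ref{subsection:discrete} recalls the discrete Gelfand--Dickey hierarchy. Section \ref{subsection:main results} contains the statements, and Section \ref{subsection:proofs} their proofs.

\subsection{The extended discrete Gelfand--Dickey hierarchy}\label{subsection:discrete}

Let $\Lambda:=e^{\delta\d_s}$. For a Laurent series in $\Lambda^{-1}$, denote by $(\cdot)_+$ its nonnegative part and by $\Res$ its coefficient of $\Lambda^0$. For $a\ge2$ consider an operator
$$
\mfL=\Lambda^a+b_1\Lambda^{a-1}+\ldots+b_a=\mcW\Lambda^a\mcW^{-1},\qquad\mcW=1+O(\Lambda^{-1}).
$$
Takasaki's hierarchy \cite[Section 3]{Tak22} consists of the compatible flows
\begin{align}
\delta\frac{\d\mfL}{\d T_k}&=\left[(\mfL^{k/a})_+,\mfL\right],&&k\ge1,\quad a\nmid k,\label{eq:discrete GD}\\
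\delta\frac{\d\mfL}{\d s_k}&=\left[\mfL^k\delta\d_s-\Big(\mfL^k\delta\frac{\d\mcW}{\d s}\mcW^{-1}\Big)_+,\mfL\right],&&k\ge1.\label{eq:log flows}
\end{align}
The coefficient of $\Lambda^0$ in \eqref{eq:log flows} is the equation $\frac{\d b_a}{\d s_k}=b_a^k\frac{\d b_a}{\d s}$.

\subsection{Main results}\label{subsection:main results}

Let $\Omega$ be any CohFT, with phase space $U$. From now on $J$ and $F$ refer to the F-CohFT $c^{\ba,\ext}\otimes\Omega$. We extend $\iota$ and $\int_0^\infty$ by the identity of $U$, and we write $\phi,\gamma$ for $\phi\otimes\un,\gamma\otimes\un$. Let $h_b$ and $h$ be the series \eqref{eq:DZ} for the CohFT $c^{W'}\otimes\Omega$, after the substitution
$$
x\mapsto y,\qquad\eps^2\mapsto-\eps^2/a_N.
$$
By part 2 of Theorem \ref{theorem:construction}, there is a unique series $u(y;t)$ with values in $H'\otimes U$ such that
$$
\iota\,u(y;t)=\d_yF(t+y\phi).
$$

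\begin{theorem}\label{theorem:DZ}
For every $b\in(H'\otimes U)[\psi]$ we have
$$
\d_{\iota b}J(t+y\phi)=\iota\,h_b[u].
$$
In particular, as a function of the times along $I\otimes U$, the series $u$ solves the Dubrovin--Zhang hierarchy of $c^{W'}\otimes\Omega$.
\end{theorem}

The next theorem describes the dependence on all the times. Call a formal series in $\eps$ and in any further parameters \emph{small} if it has no constant term. An \emph{admissible Cauchy datum} is the sum of $\gamma(y)$ and a small series with coefficients in $(H'\otimes U)[y]$.

\begin{theorem}\label{theorem:period}
The map $t\mapsto u(\,\cdot\,;t)$ is a bijection from the small series with coefficients in $(V\otimes U)[\psi]$ to the admissible Cauchy data. For every admissible $u$, the coefficients of $h[u]$ lie in $\mcE'\otimes U$, and the corresponding $t$ satisfies
\begin{gather}\label{eq:period}
J(t)=\hbar\int_0^\infty h[u]\,dy.
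\end{gather}
\end{theorem}

The nonnegative part of \eqref{eq:period} is $\hbar\un+t(-\hbar)$. So the formula expresses both the times and all the intersection numbers through $u$.

Now let $\ba=(a,1)$ and let $\Omega$ be trivial. Write $z:=z_1$, so that $V$ has the basis $e_m=[z^m]$, $0\le m<a$. Put $\delta:=\eps/\sqrt a$, and introduce times $s=s_0,s_1,\ldots$ and $T_k$ by
\begin{gather}\label{eq:times}
t(-\hbar)=-\sum_{k\ge0}k!\,s_k\hbar^ke_0-\sum_{k\ge1,\ a\nmid k}kT_k[z^k].
\end{gather}

\begin{theorem}\label{theorem:discrete}
The operator $\mfL$ determined by the triangular system
$$
\Res\mfL^{k/a}=\frac ka\,\frac{\Lambda-1}{\delta}F^{a-k},\qquad1\le k\le a,
$$
satisfies equations \eqref{eq:discrete GD} and \eqref{eq:log flows}.
\end{theorem}

\subsection{Proof of the main results}\label{subsection:proofs}

In Step 1 we study the $R$-matrix of the shifted theory as $\tau\to0$. Steps 2 and 3 prove Theorems \ref{theorem:DZ} and \ref{theorem:period}. The two halves of Theorem \ref{theorem:discrete} are proved in Steps 4 and 5.

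\subsubsection{Step 1: the limit of the $R$-matrix}

Let $C^y$ be the shift of $C$ by $y\phi$. By homogeneity, its F-form is polynomial in $y$ and $\tau$. The theory $C^y$ is generically semisimple, since $C$ is semisimple. So $C^y=R.\omega$, and by uniqueness the entries of $R$ are homogeneous algebraic functions of $y$ and $\tau$. We expand such functions as Puiseux series in $\tau$ over $K$. An object is called \emph{regular} if its coefficients lie in $K[[\tau]]$.

\begin{lemma}\label{lemma:spanning tree}
Let $\Theta$ be a CohFT with inverse metric $\Delta$ and regular F-form. If $Z$ is a regular $R$-matrix, then the F-form of $Z.\Theta$ is regular.
\end{lemma}
\begin{proof}
In each graph choose a spanning tree, oriented towards the leg $0$. Every vertex then has one outgoing half-edge. An edge of the tree carries $\sE\Delta$. We use its factor $\Delta$ to replace the vertex from which it leaves by the F-form of that vertex. The same works at the leg $0$, because $Z^{-1}(\psi)\Delta=\Delta Z(-\psi)^{\mathrm T}$. Now the vertices carry F-forms, the edges of the tree carry $\sE$, the other edges carry $\sE\Delta$, and the leg $0$ carries $Z(-\psi_0)$. All these factors are regular, and so are the remaining legs and the translation.
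\end{proof}

In this step $\Phi$ denotes multiplication by $\phi$ in $C^y$. At $\tau=0$ it maps $V$ to $I$, and by Lemma \ref{lemma:genus 0} its spectrum on $I$ is simple and nonzero. Hensel's lemma gives a decomposition $V=V_1\oplus V_0$ over $K[[\tau]]$ into orthogonal ideals. Here $V_1$ is a sum of eigenlines of $\Phi$, with eigenvalues $\nu_i$, and $V_1|_{\tau=0}=I$.

Since $\Delta|_{\tau=0}$ is nondegenerate on $I$, the normalized idempotents $n_i$ of these lines form a regular basis of $V_1$. The covectors $n^i:=\Delta^{-1}n_i$ vanish on $V_0$ and form the dual basis, so they are regular too. The idempotents are $\rho_in_i$, with $\rho_i^{\pm1}$ regular, because multiplication by them gives the regular projectors onto the lines.

\begin{proposition}\label{proposition:splitting}
There is a regular $R$-matrix $\tR$ with $\tR n_i=Rn_i$ for all $i$, and
$$
C^y=\tR.(\omega_\rho\oplus\Theta_0).
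$$
Here $\Theta_0$ is a CohFT on $V_0$ with regular F-form. The theory $\omega_\rho$ on $V_1$ takes the value $\rho_i^{2-2g-n}$ on $n_i^{\otimes n}$ and vanishes on mixed insertions.
\end{proposition}
\begin{proof}
By \eqref{eq:flatness}, the covector $\Delta^{-1}Rn_i$ solves the equation $\psi\,\d_y\xi=\xi\circ(\Phi-\nu_i)$. We first construct a regular homogeneous solution $\xi^i=\sum_k\xi_k\psi^k$ with $\xi_0=n^i$.

The equation $\xi_{k+1}\circ(\Phi-\nu_i)=\d_y\xi_k$ is solvable if $(\d_y\xi_k)(n_i)=0$. This condition holds for $k=0$, because $n_i$ has norm $1$. The solutions are $\xi_{k+1}=\zeta+\beta n^i$, where $\zeta(n_i)=0$. The covector $\zeta$ is regular, since $\nu_i$ remains simple at $\tau=0$. The next solvability condition is $\d_y\beta=-(\d_y\zeta)(n_i)$. Its right-hand side is regular and homogeneous of degree $-k-1-q_N$, so it has the form
$$
\sum_{l\ge0}c_l\,\tau^ly^{-(k+1+l)/q_N-1},\qquad c_l\in\mbC.
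$$
There is no term with $y^{-1}$, and so a regular homogeneous $\beta$ exists.

Put $v_i:=\Delta\xi^i$. Two solutions with the same leading term differ by a scalar series that does not depend on $y$. Hence $Rn_i=\chi_iv_i$, and by homogeneity $\chi_i$ is a series in $\psi/\tau$. From $R^\dagger R=1$ we get
$$
\xi^j(-\psi)\big(v_i(\psi)\big)=\frac{\delta_{i,j}}{\chi_i(\psi)\chi_i(-\psi)}.
$$
The left-hand side is regular, so $\chi_i(\psi)\chi_i(-\psi)=1$. Therefore $\Pi:=\sum_iv_i(\psi)\otimes\xi^i(-\psi)$ is a regular projector with $\Pi^\dagger=\Pi$. Let $\Pi_0:=\Pi|_{\psi=0}$ and
$$
Z:=\sum_iv_i(\psi)\otimes n^i+(1-\Pi)(1-\Pi_0).
$$
Then $Z=1+O(\psi)$ and $Z^\dagger Z=\Pi_0+(1-\Pi_0)(1-\Pi)(1-\Pi_0)$. So $\tR:=Z(Z^\dagger Z)^{-1/2}$ is a regular $R$-matrix with $\tR n_i=v_i$.

The matrix $\tR^{-1}R$ multiplies $n_i$ by $\chi_i$, and hence preserves $V_0$. Thus $\tR^{-1}.C^y$ is the direct sum of a theory $\Theta_0$ on $V_0$ and of theories of rank one. By Lemma \ref{lemma:spanning tree}, all the summands have regular F-forms.

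Write $\log\chi_i=\sum_kc_k(\psi/\tau)^{2k-1}$. By Mumford's formula, the $i$-th summand is its part of degree $0$ multiplied by $\exp\big(\sum_k\tilde c_k\tau^{1-2k}\ch_{2k-1}(\mbE)\big)$, where $\tilde c_k$ is a nonzero multiple of $c_k$. The class $\ch_{2k-1}(\mbE)$ is nonzero in genus $k$ \cite{FP00}. So the first nonzero $c_k$ would produce a pole at $\tau=0$. We conclude that $\chi_i=1$.
\end{proof}

Now set $\tau=0$. The identity $\tR(\psi)\Delta=\Delta\tR^{-1}(-\psi)^{\mathrm T}$ shows that $\tR$ preserves $I$. Rescale $c^{W'}$ by multiplying its inverse metric by $-1/a_N$ and its F-form in genus $g$ by $(-1/a_N)^g$. This is the substitution for $\eps^2$ made in Section \ref{subsection:main results}. By \eqref{eq:Stokes}, the map $\iota$ becomes an isometry, and we use it to identify $H'$ with $I$.

By Lemma \ref{lemma:genus 0}, the shift of $c^{W'}$ by $\gamma(y)$ is semisimple, with normalized idempotents $n_i$. Let $R'$ be its $R$-matrix. The vectors $R'n_i$ and $\tR n_i$ solve the same equation \eqref{eq:flatness}, and both are homogeneous. Their ratio is a series in $\psi$ of degree $0$ with constant coefficients, so it equals $1$. Therefore
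\begin{gather}\label{eq:R limit}
\tR|_I=R'\qquad\text{at }\tau=0.
\end{gather}

\subsubsection{Step 2: proof of Theorem \ref{theorem:DZ}}

Let $J^y$ be the $J$-function of $c^{\ba,\ext}\otimes\Omega$ shifted by $y\phi$. The theory $\Omega$ factorizes along all gluing maps and has a flat unit. Hence $J^y$ is computed by the graph sum of Proposition \ref{proposition:splitting}, with every vertex multiplied by $\Omega$. We write this sum as in Lemma \ref{lemma:spanning tree} and set $\tau=0$. Each vertex splits into a term of type $1$, coming from $\omega_\rho$, and a term of type $0$, coming from $\Theta_0$.

Consider a graph that contributes to $\d_bJ^y$, where $b\in(I\otimes U)[\psi]$. The operators $\tR$ and $\sE$ preserve $I$, the bivector $\sE\Delta$ lies in $I\otimes I$, and a vertex of type $0$ vanishes on inputs from $I$. Therefore the following vertices have type $1$:
\begin{itemize}
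\item the vertex carrying the leg $b$;
\item both ends of every edge outside the spanning tree;
\item every vertex on the path in the tree from a vertex of type $1$ to the leg $0$.
\end{itemize}
So the graph consists of a connected core of type $1$, to which trees of type $0$ are attached by single edges. By \eqref{eq:R limit}, the edges of the core and the legs $0$ and $b$ carry the factors of $R'$.

The sum of all the trees is an insertion $R'^{-1}(\psi)\varkappa$ at the vertices of the core. Here $\varkappa$ is a small series with coefficients in $(I\otimes U)[[\psi]]$, and it depends only on the $V_0$-component of the argument $\bar t$ of $J^y$. We include in $\varkappa$ the legs that attach this component directly to the core.

For any nonzero numbers $\rho_i$ and any $\sT\in\psi^2I[[\psi]]$, consider the graph sum with the legs and edges of $R'$, the vertices $\omega_\rho\otimes\Omega$ and the translation $\sT\otimes\un$. Let $\hJ=\hJ_{\rho,\sT}$ be the series \eqref{eq:J} for these classes. We have shown that, for suitable $\rho$ and $\sT$,
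\begin{gather}\label{eq:core}
\d_bJ^y(\bar t)=(\d_b\hJ)(\bar t_1+\varkappa),
\end{gather}
where $\bar t_1$ is the $I$-component of $\bar t$.

Let $\bar b(-\hbar):=(S'^{-1}b(-\hbar))_+$. We claim that, for all $\rho$ and $\sT$,
\begin{gather}\label{eq:ancestor DZ}
S'\d_{\bar b}\hJ=h_b[\hat u],\qquad\hat u:=\Coef_{\hbar^{-1}}S'\d_{\un}\hJ,
\end{gather}
where the spatial derivatives of $\hat u$ are taken along $\d_{\un}$.

For the values $\rho',\sT'$ coming from the shift of $c^{W'}$, the claim is \eqref{eq:DZ} combined with \eqref{eq:ancestors}. The identity \eqref{eq:ancestor DZ} survives formal translations of the argument of $\hJ$. A translation by $R'(\psi)v\otimes\un$ with $v\in\psi^2I[[\psi]]$ replaces $\sT$ by $\sT+v$. For $v=c\,\psi n_i$ it replaces $\rho_i$ by $\rho_i-c$, by the dilaton equation. So \eqref{eq:ancestor DZ} holds in the formal neighbourhood of $(\rho',\sT')$.

The series $\hat u-\gamma$ is small, and $h_b$ is polynomial in the derivatives of $\hat u$ at each order. Hence every coefficient of \eqref{eq:ancestor DZ} is a polynomial over $K$ in the $\rho_i^{\pm1}$ and in finitely many coefficients of $\sT$. The claim follows.

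Finally, \eqref{eq:ancestors} holds for $c^{\ba,\ext}\otimes\Omega$ by passing to the limit. Together with $S\iota=\iota S'$, \eqref{eq:core} and \eqref{eq:ancestor DZ}, it gives
$$
\d_bJ(t+y\phi)=S'(\d_{\bar b}\hJ)(\bar t_1+\varkappa)=h_b[\hat u](\bar t_1+\varkappa).
$$
Moving $t$ along $\phi$ moves $\bar t_1$ along $\un$ and does not change $\varkappa$. So $\d_y^ku=\d_\phi^ku=(\d_{\un}^k\hat u)(\bar t_1+\varkappa)$ for all $k\ge0$. This proves the theorem over $K$, and hence over $\mbC[[y]]$.\qed

\subsubsection{Step 3: proof of Theorem \ref{theorem:period}}

By \eqref{eq:ancestors} and homogeneity, every coefficient of $J(t+y\phi)$, as a series in $t$ and $\eps$, lies in $\mcE\otimes U$. At $t=\eps=0$ this series is $X_1$. It follows that $u(\,\cdot\,;t)$ is admissible. Theorem \ref{theorem:DZ} with $b=\un$ says that $\d_yJ(t+y\phi)=\iota\,h[u]$. Lemma \ref{lemma:integration} now gives \eqref{eq:period} for $u=u(\,\cdot\,;t)$.

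It remains to prove bijectivity. By successive approximations, it is enough to treat the linear part $t\mapsto\dot u$ at $\eps=0$. The linearization of $h|_{\eps=0}$ at $\gamma$ is $\dot u\mapsto\hbar^{-1}S'\dot u$. So \eqref{eq:period} gives
$$
t(-\hbar)=\int_0^\infty S'\dot u\,dy.
$$
The right-hand side is a map $H'[y]\to V[\hbar]$ of degree $0$, tensored with $U$, and the identity shows that this map is surjective. Since $H'$ is the Milnor algebra of $f'$, both spaces have the Poincar\'e series
$$
\prod_{j<N}\left(1-\xi^{1-q_j}\right)\Big/\prod_{j\le N}\left(1-\xi^{q_j}\right).
$$
Hence the map is bijective, and so is its right inverse $t\mapsto\dot u$.\qed

\subsubsection{Step 4: the Darboux transformation}

Let $\ba=(a,1)$ and let $\Omega$ be trivial. Then
$$
[z^{m+a}]=\frac ma\hbar\,[z^m],\quad m\in\mbZ,\qquad\iota[G]'=-[zG],
$$
and the first relation also determines $[z^m]$ for $m<0$. We identify $y$ with $T_1$ and regard the other times as small parameters.

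We also write $z$ for the operator $\delta\d_y$, and $\res$ for the coefficient of $z^{-1}$ in a pseudo-differential operator. In the notation \eqref{eq:times}, Witten's conjecture \cite{Wit93,FSZ10} takes the following form. There is an invertible differential polynomial change of variables between $u$ and an operator $Q=z^a+O(z^{a-2})$ such that
\begin{gather}\label{eq:Witten}
\iota\,h[u]=-\sum_{k\ge-1}\res Q^{k/a}\,[z^{-k}],
\end{gather}
and such that the Dubrovin--Zhang flows become $\delta\,\d Q/\d T_k=[B_k,Q]$ with $B_k:=(Q^{k/a})_+$. By Theorem \ref{theorem:DZ}, our $Q$ satisfies these equations.

\begin{proposition}\label{proposition:Darboux}
There is a monic differential operator $D$ of order $1$ such that
$$
\Lambda(Q)=DQD^{-1},\qquad\frac{\Lambda-1}{\delta}J=X:=-\sum_{k\ge0}\res\big(Q^{k/a}D^{-1}\big)[z^{-k}].
$$
\end{proposition}
\begin{proof}
For $a\ge3$ we have $Q=z^a+yz$ modulo small series. For $a=2$ the same holds after the automorphism $z\mapsto z+y/2$. This automorphism preserves residues, so we may apply it when constructing $D$ and computing $X$.

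We look for a small series $v$ with coefficients in $\mbC[y]$, and a small constant $E$, such that $D:=z-v$ divides $Q-E$ on the right. The remainder of the division is the sum of $yv-E$, of a given small series, and of terms in which $v$ or a derivative of $v$ is multiplied by a small factor. The map $(v,E)\mapsto yv-E$ is a bijection $\mbC[y]\oplus\mbC\to\mbC[y]$. So $v$ and $E$ can be found order by order.

Now $\widetilde Q:=DQD^{-1}$ is a differential operator, and it corresponds to an admissible Cauchy datum. By Theorem \ref{theorem:period}, it comes from some times $\tilde t$. We have $\res[D,Y]=\delta\,\d_y\res Y$ for every $Y$. Taking $Y=Q^{k/a}D^{-1}$ and using \eqref{eq:Witten}, we see that
\begin{gather}\label{eq:difference}
J(\tilde t+y\phi)-J(t+y\phi)-\delta X
\end{gather}
does not depend on $y$.

Let us check that the coefficients of $X$ lie in $\mcE$. Write the symbol of $e^{-Q/\hbar}D^{-1}$ as $e^{-z^a/\hbar}\sum G_{m,n}z^m\hbar^{-n}$. Then the symbol of $Q^\nu D^{-1}$ is $\sum G_{m,n}(-\nu)_nz^{m+a(\nu-n)}$, where $(\cdot)_n$ is the rising factorial. This is clear for integers $\nu\ge0$, and the coefficients on both sides are polynomial in $\nu$. Since $[z^{an-k}]=(-k/a)_n\hbar^n[z^{-k}]$, we obtain
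$$
X=-\Big[z\sum G_{m,n}z^m\hbar^{-n}\Big].
$$
Modulo small series, symbols commute and the sum equals $z^{-1}e^{-yz/\hbar}$. So each coefficient of $X$ is a combination over $\mbC[y,\hbar^{-1}]$ of the series $[z^me^{-yz/\hbar}]$, $m\in\mbZ$. For $m\ge0$ these lie in $\mcE$ by \eqref{eq:tangent}. For $m<0$ use descending induction and the relation
$$
m\hbar\,[z^me^{-yz/\hbar}]=[(az^{m+a}+yz^{m+1})e^{-yz/\hbar}].
$$

By Lemma \ref{lemma:integration}, the expression \eqref{eq:difference} vanishes. Since $X=-e_0+O(\hbar^{-1})$, we get $\tilde t=t-\delta e_0$. This is the shift $s\mapsto s+\delta$, and both formulas follow.
\end{proof}

The passage from a chain of Darboux transformations to shift operators is classical \cite{VS93,Dic99}. We recall the argument. The differential operator
$$
Z:=\delta\frac{\d D}{\d T_k}-\Lambda(B_k)D+DB_k
$$
has order at most $0$, because $\Lambda(Q^{k/a})D=DQ^{k/a}$. Differentiating $\Lambda(Q)D=DQ$ gives $\Lambda(Q)Z=ZQ$. The coefficient of $z^{a-1}$ shows that $\d_yZ=0$. Since $\Lambda(Q)\ne Q$, it follows that $Z=0$.

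Let shift operators act on pseudo-differential operators by $\Lambda\cdot Y:=\Lambda(Y)D$. This action commutes with right multiplication by $Q^{1/a}$. Because $Z=0$, it also commutes with $\nabla_kY:=\delta\,\d Y/\d T_k+YB_k$. The map $A\mapsto A\cdot1$ is bijective and respects nonnegative parts, and $\Res A=\res((A\cdot1)D^{-1})$.

Define $\mfL$ by $\mfL\cdot1=Q$. Then $\mfL^{k/a}\cdot1=Q^{k/a}$, and applying $\nabla_k$ to $\mfL\cdot1=Q$ gives \eqref{eq:discrete GD}. For $1\le k\le a$ we have $[z^{-k}]=-\frac{a}{k\hbar}e_{a-k}$. So the coefficient of $\hbar^{-1}$ in Proposition \ref{proposition:Darboux} shows that $\mfL$ is the operator of Theorem \ref{theorem:discrete}.

\subsubsection{Step 5: the logarithmic flows}

We first compute $c^{(a,1),\ext}_{g,n+1}(e^0\otimes e_0^{\otimes n})$. In the notation of Lemma \ref{lemma:no pole}, the bundles $L_2=\omega(p_0)$ and $L_3=\mcO(-p_0)$ together contribute $(-1)^g$. We have $L_1=\mathcal T(-p_0)$ with $\mathcal T^{\otimes a}=\mcO$. Where $\mathcal T$ is nontrivial, the vector bundle $R^1\pi_*L_1$ contains the torsion line bundle $\mathcal T|_{p_0}$, so its Euler class vanishes. The component where $\mathcal T$ is trivial has degree $1/a$ over $\oM_{g,n+1}$. Hence the class equals $(-1/a)^g\lambda_g$. The equations for the $\lambda_g$-integrals, found in \cite{Bur15} and recalled in \cite[Proposition 4.6]{BR21}, now say that $b_a=\frac{\Lambda-1}{\delta}F^0$ satisfies
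\begin{gather}\label{eq:Hopf}
\frac{\d b_a}{\d s_l}=b_a^l\frac{\d b_a}{\d s},\qquad l\ge0.
\end{gather}

Fix $k$, and let $\delta\dot\mfL$ be the right-hand side of \eqref{eq:log flows} evaluated on our $\mfL$. Its coefficients are series in the times and $\delta$, with a pole of at most finite order in $\delta$. Modulo $\delta$ and all the times except $s$, the string equation gives $\d\mfL/\d t^m_l=-\frac{(-s)^l}{l!}\Lambda^m$. So there is a unique expansion
$$
\dot\mfL=\sum_{l\ge0}c_l\frac{\d\mfL}{\d s_l}+\sum_jc'_j\frac{\d\mfL}{\d T_j},
$$
with coefficients that do not depend on $s$. The flows of Section \ref{subsection:discrete} are compatible, so $\dot\mfL$ solves the linearization of \eqref{eq:discrete GD} at $\mfL$. So does every derivative of $\mfL$. By uniqueness, the coefficients $c_l$ and $c'_j$ do not depend on the times $T_*$.

Introduce a $\mbZ/a$-grading in which $T_j$ has degree $-j$, and $s_l$ and $\delta$ have degree $0$. The moduli spaces are empty unless $m^0\equiv m^1+\ldots+m^n$ modulo $a$. Hence $F^m$ has degree $-m$, and both $b_i$ and $\dot b_i$ have degree $i$. So $c'_j$ has degree $-j\ne0$. As it does not depend on $T_*$, it is zero.

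The coefficient of $\Lambda^0$ in the expansion now reads $b_a^k\,\d_sb_a=\sum_lc_l\,\d b_a/\d s_l$. By \eqref{eq:Hopf}, $c_l=\delta_{k,l}$. Thus $\dot\mfL=\d\mfL/\d s_k$, and Theorem \ref{theorem:discrete} is proved.\qed

\section{Extended $r$-spin theory and Hodge integrals}

In this section we specialize the period formula and compare it with \cite{BR21}.

\subsection{The classes $c^{r,\ext}$ coupled to a CohFT}

For $\ba=(r)$ the hierarchy is that of $\Omega$ itself, $\gamma=-y^r\un$, and
$$
\int_0^\infty y^{m+rk}e^{-y^r/\hbar}\,dy=\Big(\frac{m+1}{r}\Big)_k\hbar^ke_m,\qquad0\le m<r.
$$
As a check, let $\Omega$ be trivial and $r\ge2$. The KdV densities are
$$
h[u]=e^{u/\hbar}\Big(1-\frac{\eps^2}{r}\Big(\frac{u_{yy}}{12\hbar^2}+\frac{u_y^2}{24\hbar^3}\Big)+O(\eps^4)\Big).
$$
For $u=-y^r$, formula \eqref{eq:period} gives $J=\hbar\un+\frac{r-1}{24\hbar}\eps^2e_{r-2}+O(\eps^4)$. This is the known value $\frac{r-1}{24}$ of the integral of $\lambda_1$ against Witten's class on $\oM_{1,1}$.

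\subsection{Hodge integrals in FJRW theory}

Let $a_N\ge2$, and project \eqref{eq:period} to $H\otimes U$. By Theorem \ref{theorem:construction}, the result expresses all descendant integrals of $\lambda_g\,c^W\otimes\Omega$ through the Hamiltonian densities of $c^{W'}\otimes\Omega$. For the polynomials $x_1^ax_2+x_2^b$ and $x_1^a+x_2^b$, these densities are the residues of the fractional powers of a differential operator of order $a$. In the second case one takes $\ba=(b)$ and Witten's $a$-spin class as $\Omega$.

\subsection{The case $r=2$}

For trivial $\Omega$, both $\ba=(2)$ and $\ba=(2,1)$ lead to the KdV hierarchy. The Cauchy data are near $-y^2$ and $y^2/4$, respectively. In both cases the integral is determined by the rules
$$
\int_0^\infty\{1\}\,dy=\un,\qquad\hbar\int_0^\infty\d_yY\,dy=Y|_{y=0}\,\phi.
$$
By Theorem \ref{theorem:period}, the two $J$-functions coincide after the substitutions
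$$
y_{(2,1)}=2i\,y_{(2)},\qquad\eps^2_{(2,1)}=-2\eps^2_{(2)},\qquad e_1^{(2)}=i\,e_1^{(2,1)}.
$$
Take $\delta=-i\eps_{(2)}$, so that $\Lambda=e^{i\eps_{(2)}\d_x}$ with $x=-s$. In the operator $-\mfL$, replace $\Lambda$ by $-i\Lambda$ and shift $x$ back by half a lattice step. The result is the Lax operator of \cite[Theorem 4.1]{BR21}. So Theorem \ref{theorem:discrete} for $a=2$ gives that theorem. It also shows that the additional flows of \cite[Theorems 4.2 and 4.3]{BR21} are the flows \eqref{eq:log flows}, with the times rescaled as in \eqref{eq:times}.

\end{document}
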